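\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ID}{\gamma^{\mathrm{ID}}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\eps}{\varepsilon}

\title{A proof of the maximum-degree conjecture\\ for identifying codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foucaud, Klasing, Kosowski and Raspaud conjectured that there is a constant $c$ such that every connected twin-free graph of order $n$ and maximum degree $\Delta\ge2$ has an identifying code of size at most $n-n/\Delta+c$. The best general bound so far was $n-n/\Theta(\Delta^3)$. We prove the conjecture. For $\Delta\ge3$ we obtain the bound $n-(n-2)/\Delta$, which is attained for every even $\Delta\ge4$. The smallest constant valid for all $\Delta\ge2$ is $c=3/2$.
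\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for open and closed neighbourhoods, and $|H|$ for the order of $H$. Distinct vertices $u,v$ are \emph{twins} if $N[u]=N[v]$. An \emph{identifying code} of $G$ is a set $X\subseteq V(G)$ such that the sets $N[v]\cap X$, $v\in V(G)$, are nonempty and pairwise distinct \cite{KCL}. Such a set exists exactly when $G$ is twin-free, and its minimum size is denoted by $\ID(G)$.

Gravier and Moncel \cite{GM} proved that $\ID(G)\le |G|-1$ whenever $G$ has an edge. The following conjecture predicts the dependence on the maximum degree.

\begin{conjecture}[Foucaud, Klasing, Kosowski and Raspaud \cite{FKKR}]\label{conj}
There is a constant $c$ such that every connected twin-free graph $G$ of order $n$ and maximum degree $\Delta\ge2$ satisfies $\ID(G)\le n-n/\Delta+c$.
\end{conjecture}

\paragraph{Previous results.}
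For general graphs, Foucaud et al.\ \cite{FGKNPV} proved the bound $n-n/\Theta(\Delta^5)$. Foucaud and Perarnau \cite{FP} improved it to
\[
\ID(G)\le n-\frac{n}{103\,\Delta(\Delta+1)^2},
\]
which to our knowledge has remained the best general bound. They also proved the bound $n-n/(103\Delta)$ for regular graphs. The conjecture was known for line graphs of graphs with average degree at least $5$ \cite{line}. Chakraborty, Foucaud, Henning and Lehtil\"a proved it for trees \cite{trees} and then for triangle-free graphs \cite{trifree}. For $\Delta=2$ it is known that $\ID(G)\le n/2+3/2$, with equality for odd cycles of length at least $7$ \cite{BCHL,GMS}.

\paragraph{Our result.}

\begin{theorem}\label{main}
Let $\Delta\ge3$. Every connected twin-free graph $G$ of order $n$ and maximum degree at most $\Delta$ satisfies
\[
\ID(G)\le n-\frac{n-2}{\Delta}.
\]
\end{theorem}

Together with the known case $\Delta=2$, this settles the conjecture.

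\begin{corollary}
Conjecture~\ref{conj} holds with $c=3/2$, and with no smaller constant.
\end{corollary}

For $k\ge3$, the $(k-1)$st power of the path on $2k$ vertices has $\Delta=2k-2$ and $\ID=2k-1$ \cite{FGKNPV}, so it attains equality in Theorem~\ref{main}. For every $\Delta\ge3$ there are also arbitrarily large connected graphs with $\ID=n-n/\Delta$ \cite{FP}.

\paragraph{Method.}
One step of our proof resembles the argument of Chen, Lu and Ye \cite{CLY} for power domination in claw-free regular graphs. They take an irredundant cover, give each member a private representative, and charge one closed neighbourhood to each representative. A similar pattern appears locally, inside our induction. After deleting a closed neighbourhood $N[z]$, we cover the obstacles to the induction by a sequence of neighbours of $z$, each of which handles an obstacle missed by the earlier ones. This private obstacle gives the neighbour its own identifier, and the resulting saving pays for the vertices around it.

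We also use the greedy proof of Bondy's theorem \cite{Bondy}, as in \cite{trifree}. The proof of Theorem~\ref{main} is self-contained.

\section{The inductive statement}

Fix $\Delta\ge3$. Let $H$ be a graph and $X\subseteq V(H)$. The \emph{trace} of a vertex $v$ on $X$ is $N[v]\cap X$. A \emph{class} of $X$ is the set of all vertices with a given nonempty trace. Let $t_S(X)$ be the number of distinct nonempty traces of vertices in $S$, and put $t(X)=t_{V(H)}(X)$. Define
\[
g(X)=t(X)-|X|,\qquad b(H)=\max_{X\subseteq V(H)}g(X),\qquad \df(H)=|H|-\Delta\, b(H).
\]
We call $\df(H)$ the \emph{defect} of $H$, and call $X$ \emph{optimal} if $g(X)=b(H)$.

A set $A$ \emph{splits} a set $S$ if it contains some but not all vertices of $S$. A vertex $u$ splits $S$ if $N[u]$ does. The set $X$ is \emph{complete} if every trace is nonempty and only twins share a trace.

\begin{lemma}\label{complete}
Every set $X$ is contained in a complete set $X'$ with $g(X')\ge g(X)$. Consequently, $\ID(H)\le |H|-b(H)$ if $H$ is twin-free.
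\end{lemma}

\begin{proof}
If $X$ is not complete, add a vertex whose trace is empty, or a vertex that splits a class. This increases $|X|$ by one and $t(X)$ by at least one. Repeat. In a twin-free graph, a complete set $X'$ is an identifying code with $t(X')=|H|$.
\end{proof}

A vertex is \emph{low} if its degree is at most $\Delta-1$. By Lemma~\ref{complete}, Theorem~\ref{main} follows from part (b) below. In part (a), the vertices of $P$ may be used free of charge.

\begin{proposition}\label{prop}
Let $H$ be a connected graph of maximum degree at most $\Delta$.
\begin{enumerate}[(a)]
\item Let $P$ be a nonempty set of low vertices such that no two vertices outside $P$ are twins. Then some $X\supseteq P$ satisfies $\Delta\bigl(t(X)-|X\setminus P|\bigr)\ge|H|$.
\item If $H$ is twin-free, then $\df(H)\le2$.
\item Let $H$ be twin-free with $\df(H)=1$. Add a new vertex $z$ adjacent to a set $A$ of low vertices, where $1\le|A|\le\Delta-1$. Then some $X\subseteq V(H)$ satisfies
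\[
t_{V(H)}(X\cup\{z\})-|X|\ge b(H)+1.
\]
\item Let $H$ be twin-free with $\df(H)=2$.
\begin{enumerate}[label=(d\arabic*)]
\item For every low vertex $x$ there is a vertex $z$ of degree $\Delta$ with $N[x]\subseteq N[z]$.
\item For every nonempty set $A$ of low vertices there is an optimal set $X$ such that $X\cap A\ne\emptyset$ and $A$ splits a class of $X$.
\end{enumerate}
\end{enumerate}
\end{proposition}

Part (a) has the following consequence.
\begin{enumerate}[(e)]
\item[(e)] \emph{If $H$ is twin-free and $\df(H)\ge1$, then every low vertex $x$ lies in an optimal set.}
\end{enumerate}
Indeed, taking $P=\{x\}$ gives a set $X\ni x$ with $g(X)+1\ge|H|/\Delta>b(H)$.

We prove all parts simultaneously by induction on the order. \textbf{From now on, assume that Proposition~\ref{prop} holds for all graphs with fewer than $n$ vertices.}

\section{The construction}\label{construction}

The construction takes the following data:
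\begin{itemize}
\item a connected graph $H$ of maximum degree at most $\Delta$;
\item a vertex $z$ such that $R=H-N[z]$ has fewer than $n$ vertices;
\item a possibly empty set $P$ of low vertices such that no two vertices outside $P\cup\{z\}$ are twins;
\item a set $S$, equal to either $N[z]$ or $N(z)$.
\end{itemize}
We identify induced subgraphs with their vertex sets. The construction involves choices, and we call one sequence of choices a \emph{run}.

\subsection*{Components of $R$}

A \emph{twin set} is a maximal set of at least two vertices of $R\setminus P$ that are pairwise twins in $R$. Any two vertices in a twin set have different neighbours in $N(z)$. They have equal degrees in $R$, so they are low in $R$. For a component $W$ of $R$, let $\tau(W)$ be the sum of $|T|-1$ over its twin sets $T$.

Deleting one of two twins preserves connectivity and creates no new twins. Suppose that $W\cap P=\emptyset$, and form $W^\circ$ by deleting all but one vertex from each twin set. Then $W^\circ$ is connected and twin-free, so $\df(W^\circ)\le2$ by (b). Moreover,
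\begin{equation}\label{reduced}
\df(W^\circ)\le1\qquad\text{if }\tau(W)\ge1.
\end{equation}
Otherwise, by (d1), a retained vertex of a twin set would have a neighbour of degree $\Delta$ in $W^\circ$. That neighbour would also be adjacent to a deleted twin, which is impossible.

A component $W$ is \emph{needy} if $W\cap P=\emptyset$, $\tau(W)=0$ and $\df(W)\in\{1,2\}$. It is \emph{special} if $W\cap P=\emptyset$, $\tau(W)=1$ and $\df(W^\circ)=1$. All other components are \emph{ordinary}.

\subsection*{Step 1: representatives and jobs}

We choose \emph{representatives} $y_1,\dots,y_h\in N(z)$ one at a time. At stage $i$, partition each twin set into \emph{cells} according to adjacency to $y_1,\dots,y_{i-1}$. A \emph{job} for a vertex $y\in N(z)$ is either
\begin{itemize}
\item a needy component adjacent to $y$ but to none of $y_1,\dots,y_{i-1}$, or
\item a current cell that $y$ splits.
\end{itemize}
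Choose any vertex $y_i$ that has a job, and assign all its jobs to it. Stop when no vertex has a job.

At the end, each needy component is the job of exactly one representative, and all cells are singletons. So a twin set $T$ contains exactly $|T|-1$ jobs. A cell is called special or ordinary according to its component. A special component contains exactly one job, namely its pair of twins.

A representative is \emph{passive} if its only job is a component of defect $1$. Otherwise it is \emph{active}. Let $Y$ be the set of active representatives. Passive representatives split no cell, so the vertices of each twin set have distinct traces on $Y$.

Give each representative one \emph{main job}, choosing a component of defect $1$ only if all its jobs are of this kind. If its remaining jobs include components of defect $1$, declare exactly one of those to be \emph{served}.

\subsection*{Step 2: needy components}

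Let the needy component $W$ be a job of $y$, and put $A=N(y)\cap W$. The vertices of $A$ are low in $W$, and $1\le|A|\le\Delta-1$. Choose $X_W\subseteq W$ as follows.
\begin{itemize}
\item If $\df(W)=2$, take the set given by (d2) for $A$.
\item If $W$ is served, use (c) to obtain $t_W(X_W\cup\{y\})-|X_W|\ge b(W)+1$.
\item Otherwise, use (e) to obtain an optimal set that meets $A$.
\end{itemize}

\subsection*{Step 3: markers}

The \emph{witnesses} are $y_1,\dots,y_h$, preceded by $z$ if $z\in S$. We choose \emph{markers} in $R$ so that the witnesses have distinct traces on the union of $Y$ and the markers. Process $y_1,\dots,y_h$ in order. Say that $y_i$ \emph{clashes} with an earlier witness if their traces on $Y$ and the markers chosen so far are equal. The earlier witnesses have already been distinguished, so $y_i$ clashes with at most one of them.

If the main job of $y_i$ is a component $W$, take a vertex of $X_W\cap N(y_i)$ as a marker. No earlier witness is adjacent to it.

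Suppose instead that the main job is a cell.
\begin{itemize}
\item If $y_i$ clashes with a witness $r$, take as a marker a vertex of the cell adjacent to exactly one of $y_i$ and $r$. It exists because $y_i$ splits the cell and $r$ does not. It is not an earlier marker.
\item If there is no clash and the cell is special, take as a marker the vertex of the cell adjacent to $y_i$.
\item If there is no clash and the cell is ordinary, take no marker.
\end{itemize}
Call a cell \emph{marked} if it is a main job for which a marker was chosen.

\subsection*{Step 4: the other components}

Assign values to the jobs by the following table.
\[
\begin{array}{l|c}
\text{job}&\text{value}\\ \hline
\text{component of defect 1, not served}&-1\\
\text{component of defect 1, served}&\Delta-1\\
\text{component of defect 2, or special cell}&\Delta-2\\
\text{ordinary cell, not marked}&\Delta-\frac32\\
\text{ordinary cell, marked}&0
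\end{array}
\]
Let $v(W)$ be the total value of the jobs contained in the component $W$.

Once $X_W$ is chosen, define $n_W$ as follows. If $W$ is a served job of $y$, put $n_W=t_W(X_W\cup\{y\})$. Otherwise, let $n_W$ be the number of distinct traces on $X_W\cup Y$ of vertices in $W$, counting only traces that meet $X_W$.

\begin{lemma}\label{components}
The sets $X_W\subseteq W$ for the special and ordinary components can be chosen to contain their markers, so that every component $W$ of $R$ satisfies
\[
\Delta\bigl(n_W-|X_W\setminus P|\bigr)\ge|W|+v(W).
\]
For a special component, $X_W$ can be chosen to contain either prescribed twin.
\end{lemma}

\begin{proof}
For needy components the inequality follows from Step 2. In the case of defect $2$, note that the representative belongs to $Y$ and splits a class of $X_W$.

For every other component, we first choose a set and then extend it to a complete set $X_W$ of $W$ using Lemma~\ref{complete}. Different twin sets then lie in different classes, and $Y$ distinguishes the vertices within each twin set. Writing $\tau=\tau(W)$, we get
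\begin{equation}\label{twinsgain}
n_W\ge t_W(X_W)+\tau.
\end{equation}

If $W$ is special, retain the prescribed twin in $W^\circ$. By (e), some optimal set of $W^\circ$ contains it. Since $\Delta b(W^\circ)=|W|-2$, inequality \eqref{twinsgain} gives the lower bound $|W|+\Delta-2$.

Now let $W$ be ordinary. Let $\mu$ be its number of markers, and let $P_W$ consist of these markers together with $P\cap W$.

Suppose that $P_W\ne\emptyset$. Each twin set $T$ has at most $|T|-1$ markers. Delete all but one of its other vertices. In total $\tau-\mu$ vertices are deleted, and (a) applies to the remaining graph and $P_W$. With \eqref{twinsgain}, this gives
\[
\Delta\bigl(n_W-|X_W\setminus P|\bigr)
\ge |W|-(\tau-\mu)-\Delta\mu+\Delta\tau
=|W|+(\Delta-1)(\tau-\mu).
\]
This suffices, since $v(W)=(\Delta-\frac32)(\tau-\mu)$.

Suppose that $P_W=\emptyset$, and start from an optimal set of $W^\circ$. If $\tau\le1$, then $\df(W^\circ)\le0$ because $W$ is ordinary. If $\tau\ge2$, then $\df(W^\circ)\le1$ by \eqref{reduced}. In both cases $\Delta b(W^\circ)\ge|W|-\frac32\tau$, and \eqref{twinsgain} finishes the proof.
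\end{proof}

\subsection*{The basic estimate}

The run produces the set
\[
X=\{z\}\cup Y\cup\bigcup_W X_W.
\]
We claim that
\begin{equation}\label{additive}
t_R(X)\ge\sum_W n_W.
\end{equation}
A trace meeting $X_W$ cannot occur in another component. The only other traces counted on the right come from served components, at most one from each. Suppose two such components are jobs of $y_i$ and $y_j$, with $i<j$. The first trace contains $y_i$, while no vertex of the second component is adjacent to $y_i$. This proves \eqref{additive}.

Define the \emph{surplus} $\sigma(y)$ to be $\Delta-1$ if $y$ is passive, and the total value of the jobs of $y$ if $y$ is active. Put $\sigma=\sum_i\sigma(y_i)$. Then $\sigma=\sum_Wv(W)+\Delta(h-|Y|)$.

Let $\iota=1$ if $z\in S$, and $\iota=0$ otherwise. The witnesses have distinct traces, so
\[
t_S(X)=h+\iota+\eps\qquad\text{for an integer }\eps\ge0.
\]
The traces of vertices in $S$ contain $z$, and those of vertices in $R$ do not. Lemma~\ref{components} and \eqref{additive} therefore give
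\begin{equation}\label{basic}
\Delta\bigl(t_{R\cup S}(X)-|X\setminus(P\cup\{z\})|\bigr)\ \ge\ |R|+\sigma+\Delta\eps+\Delta\iota.
\end{equation}

For a representative $y$, write $d(y)=|N(y)\cap N[z]|$. Note that $1\le d(y)\le\Delta-1$.

\begin{lemma}\label{surplus}
If $y$ has at least two jobs, then $\sigma(y)\ge d(y)$. Every representative has surplus at least $1$, unless its only job is a marked ordinary cell. In that case its surplus is $0$, and it clashed with an earlier witness.
\end{lemma}

\begin{proof}
The jobs of $y$ are disjoint subsets of $R$, each containing a neighbour of $y$. So their number $e$ satisfies $e\le\Delta-d(y)$.

Suppose that $e\ge2$, and let $m$ of the jobs be components of defect $1$. All other jobs have nonnegative value. If $m\ge1$, one of these components is served, so together they contribute $\Delta-m\ge\Delta-e$. If $m=0$, a job other than the main job contributes at least $\Delta-2\ge\Delta-e$. Thus $\sigma(y)\ge d(y)$.

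The case $e=1$ follows from the table and Step 3.
\end{proof}

\section{Paying for the neighbourhood of $z$}

In this section $P=\emptyset$. Call $z$ \emph{maximal} if no vertex $u\ne z$ satisfies $N[u]\supseteq N[z]$.

Partition $S$ into \emph{blocks} according to traces on $Y$, allowing the empty trace. A block is \emph{outer} if it does not contain $z$. Let $C_0$ be the block containing $z$ if $z\in S$, and put $C_0=\{z\}$ otherwise. We use three observations.
\begin{enumerate}[label=(B\arabic*)]
\item If $y$ is active, then $N[y]$ contains $C_0$ and the block of $y$.
\item If $\eps=0$, then every outer block contains a representative. The first one is called its \emph{leader}. A leader has no clash, so its surplus is at least $1$.
\item If $z$ is maximal and $Y\ne\emptyset$, then there is an outer block, because each $y\in Y$ has a non-neighbour in $N(z)\setminus\{y\}$.
\end{enumerate}

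Call a run \emph{exceptional} if $\deg z=\Delta$, exactly one representative is passive, and all other representatives have surplus $0$.

\begin{lemma}\label{count}
Let $P=\emptyset$, and suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $S=N(z)$ and $1\le\deg z\le\Delta-1$;
\item $S=N[z]$, the vertex $z$ is maximal, $h\ge1$, and the run is not exceptional.
\end{enumerate}
Then some set $X'\ni z$ satisfies
\[
\Delta\bigl(t_{R\cup S}(X')-|X'\setminus\{z\}|\bigr)>|R|+\deg z-1+\Delta\iota.
\]
\end{lemma}

\begin{proof}
By \eqref{basic}, we can take $X'=X$ unless
\begin{equation}\label{fail}
\eps=0\qquad\text{and}\qquad\sigma\le\deg z-1.
\end{equation}
Assume \eqref{fail}. A passive representative has surplus $\Delta-1$, so its presence would make the run exceptional. This is excluded in both cases. Hence all representatives are active. There is an outer block, trivially in case (i) and by (B3) in case (ii).

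By (B1), the leader $y$ of an outer block $C$ has $d(y)\ge|C|+|C_0|-1$. If every leader satisfied $\sigma(y)\ge d(y)$, summing would give $\sigma\ge\deg z$. So some leader $y$ has $\sigma(y)<d(y)$. By Lemma~\ref{surplus} and (B2), any such leader has a single job and satisfies
\begin{equation}\label{short}
\sigma(y)\in\{\Delta-2,\ \Delta-\tfrac32\},\qquad d(y)=\Delta-1.
\end{equation}
Let $C$ be the block of $y$.

In case (i), we get $\deg z=\Delta-1$. By \eqref{fail}, $\sigma(y)=\Delta-2$ and every other surplus is $0$. Thus there is no other leader, and $C=N(z)$.

In case (ii), maximality gives $\deg z=\Delta$ and $N[z]\setminus N[y]=\{y'\}$ for a single vertex $y'$. Then $\{y'\}$ is an outer block, so $y'$ is a leader. By \eqref{fail}, $\sigma(y)=\Delta-2$, $\sigma(y')=1$, and every other surplus is $0$. If $d(y')>1$, then \eqref{short} applies to $y'$ and forces $\Delta=3$. The third neighbour of $z$ would then be adjacent to both $y$ and $y'$, contrary to maximality. Hence $d(y')=1$. By (B1), $C_0=\{z\}$. There is no further leader, so $C=N(z)\setminus\{y'\}$.

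In both cases $|C|=\Delta-1\ge2$ and
\[
N[y]=C\cup\{z,p\}\qquad\text{for some }p\in R.
\]
Since $\sigma(y)=\Delta-2$, the component $W$ containing $p$ is special, or is needy of defect $2$. Its only job belongs to $y$. As $y$ has no clash, $p$ is its marker.

We claim that $y$ is the only representative in $C$. Otherwise, let $s$ be the second one. By (B1), $s$ has only one neighbour in $R$. This neighbour lies in a job of $s$, and hence outside $W$. So $p$ distinguishes $s$ from $y$. Therefore $s$ has no clash, and $\sigma(s)\ge1$, a contradiction.

Since $\eps=0$, all vertices of $C$ have the same trace on $X$. In particular, they are all adjacent to $p$. Take $w\in C\setminus\{y\}$. The vertex $y$ has degree $\Delta$ and is not a twin of $w$, so some $w'\in C$ lies outside $N[w]$. Modify $X$ to a set $X'$ as follows.
\begin{itemize}
\item If $W$ is needy, replace $y$ by $w$, and replace $X_W$ by the set given by (d2) for $N(w)\cap W$.
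\item If $W$ is special with twins $p,p'$, and $w$ is not adjacent to $p'$, replace $y$ by $w$.
\item If $W$ is special and $w$ is adjacent to $p'$, keep $y$ and choose $X_W$ to contain $p'$.
\end{itemize}
In each case the estimate of Lemma~\ref{components} still holds for $W$. The other estimates and \eqref{additive} are unaffected, because every job outside $W$ belongs to $y'$, and there are no such jobs in case (i).

The set $C$ now carries at least two traces: those of $w,w'$ in the first two cases, and those of $w,y$ in the third. In case (ii), the vertices $z$ and $y'$ carry two further traces. Indeed, they are the only vertices of $N[z]$ whose traces contain $y'$, and the vertex of $X'\cap C$ distinguishes them. Thus \eqref{basic} holds for $X'$ with $\eps\ge1$, which proves the lemma.
\end{proof}

\section{Proof of Proposition~\ref{prop}}

Let $H$ have $n$ vertices.

\subsection*{Part (a)}

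Choose $z\in P$ and run the construction with $S=N[z]$. Since $z$ is low and $\sigma\ge0$, inequality \eqref{basic} gives
\[
\Delta\bigl(t(X)-|X\setminus P|\bigr)\ge|R|+\Delta\ge|H|.
\]
Adding the remaining vertices of $P$ to $X$ preserves this inequality.

\subsection*{Part (c)}

Run the construction in the enlarged graph, at the new vertex $z$, with $P=\emptyset$ and $S=N(z)=A$. This is allowed, since $R=H-A$ has fewer than $n$ vertices. Lemma~\ref{count}(i) gives a set $X'\ni z$ with
\[
\Delta\bigl(t_{V(H)}(X')-|X'\setminus\{z\}|\bigr)>|H|-1=\Delta b(H).
\]
The set $X'\setminus\{z\}$ is as required.

\subsection*{Parts (b) and (d1)}

The one-vertex graph has defect $1$, so let $n\ge2$. Since $H$ is twin-free, every closed neighbourhood is contained in that of a maximal vertex. Let $z$ be any maximal vertex, and consider any run with $P=\emptyset$ and $S=N[z]$.

Suppose first that $h=0$. Then every component of $R$ is twin-free and has defect at most $0$. Let $X_0$ be a union of optimal sets of these components, so that $\Delta(t_R(X_0)-|X_0|)\ge|R|$.
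\begin{itemize}
\item If a vertex of $N(z)$ has a neighbour in $X_0$, add $z$ to $X_0$. This vertex and $z$ then give two traces beyond those counted in $R$.
\item Otherwise, add two nonadjacent neighbours $u,u'$ of $z$, which exist by maximality. Then $u,u',z$ have three distinct traces, all disjoint from $X_0$.
\end{itemize}
Either way, $\Delta b(H)\ge|R|+\Delta\ge|H|-1$.

If $h\ge1$ and the run is not exceptional, Lemma~\ref{count}(ii) gives $\Delta b(H)>|H|-2$. So again $\df(H)\le1$.

If the run is exceptional, then $\sigma=\Delta-1$, and \eqref{basic} gives
\begin{equation}\label{exc}
\Delta g(X)\ge|H|-2+\Delta\eps.
\end{equation}
This proves (b). It also shows that \emph{if $\df(H)=2$, then every run at every maximal vertex is exceptional, has $\eps=0$, and produces an optimal set}. In particular, every maximal vertex then has degree $\Delta$. This proves (d1).

\subsection*{Part (d2)}

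Let $\df(H)=2$. Choose $x\in A$ and a maximal vertex $z$ with $N[x]\subseteq N[z]$. Then $\deg z=\Delta$, so $z\notin A$. Also, $x$ has no neighbour in $R=H-N[z]$.

Every run at $z$ is exceptional. By Lemma~\ref{surplus}, $R$ therefore has exactly one needy component $W$, and $\df(W)=1$. Let $T$ be the set of vertices in $N(z)$ that have a neighbour in $W$. Choose $y_1\in T$, adjacent to $x$ if possible, and fix a run starting with $y_1$. Then $y_1$ is its passive representative. Let $q\in W$ be the marker of $y_1$.

We first show that
\begin{equation}\label{inner}
\text{if }Y\ne\emptyset,\text{ then }Y\cup\{x\}\subseteq C_0\text{ and }y_1\notin C_0.
\end{equation}
By (B2) and (B3), there is exactly one outer block, and its leader is $y_1$. An active representative in that block would contradict the maximality of $z$, by (B1). So $Y\subseteq C_0$. Since $\eps=0$, all vertices of the outer block have the same trace as $y_1$, and are thus adjacent to $q$. Hence $x\in C_0$, proving \eqref{inner}.

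\paragraph{Case 1: $x$ is adjacent to $y_1$.}
Replace $z$ by $x$ in $X$. The traces in $R$ do not change. By \eqref{inner}, every witness is adjacent to $x$. So the witnesses still have distinct traces, none of which occurs in $R$. The new set is therefore optimal. It contains $x\in A$, and $x$ has the same trace as $z\notin A$, as required.

\paragraph{Case 2: $x$ has no neighbour in $T$.}
Put
\[
X_0=Y\cup\bigcup_{W'\ne W}X_{W'},\qquad
\beta=\sum_{W'\ne W}\bigl(n_{W'}-|X_{W'}|\bigr).
\]
All jobs outside $W$ have value $0$, so Lemma~\ref{components} gives $\Delta\beta\ge|R|-|W|$. Using $|W|=\Delta b(W)+1$ and $|R|+\Delta+1=\Delta b(H)+2$, we obtain
\begin{equation}\label{value}
b(H)\le\beta+b(W)+1.
\end{equation}

For each $y\in T$, part (c) gives a set $Z_y\subseteq W\cup\{y\}$ containing $y$, with $t_W(Z_y)-|Z_y|\ge b(W)$. Put $X^y=X_0\cup Z_y\cup\{z\}$. Then
\[
g(X^y)\ge\beta+b(W)+t_{N[z]}(X^y)-|Y|-1,
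\]
so \eqref{value} yields
\begin{equation}\label{few}
t_{N[z]}(X^y)\le|Y|+2.
\end{equation}

\emph{We claim that $Y=\emptyset$.} Suppose not. No active representative is adjacent to $q$. Indeed, the first such representative would be distinguished from $y_1$ by $Y$, and from all other earlier witnesses by $q$. It would have no clash, and hence positive surplus.

It follows that $X_0$ alone distinguishes the vertices of $Y\cup\{z\}$. By \eqref{inner}, it also distinguishes $y_1$ from all of them, while $x$ and $z$ have the same trace on $X_0$. Finally, $y_1$ distinguishes $x$ from $z$. Thus $X^{y_1}$ has at least $|Y|+3$ traces in $N[z]$, contrary to \eqref{few}. This proves the claim.

Now let $y\in T$. The traces of $z$ and $x$ on $X^y$ are $\{y,z\}$ and $\{z\}$. By \eqref{few}, these are the only traces in $N[z]$. Hence
\begin{equation}\label{unhit}
\text{no vertex of $N[z]$ has a neighbour in }X_0\cup(Z_y\setminus\{y\}).
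\end{equation}
Moreover, $X^y$ is optimal, and $N[z]\cap N[y]$ and $N(z)\setminus N[y]$ are two of its classes. No vertex splits both, since adding such a vertex would increase $g$. Every vertex of the second class splits the first, as it is adjacent to $z$ but not to $y$. Thus $N(z)\setminus N[y]$ is a clique, and it contains $x$. Since $x\notin T$ and $x$ has no neighbour in $T$, this clique is disjoint from $T$. As $y$ was arbitrary, $T$ is also a clique.

Next consider $X_0\cup Z_y\cup\{x\}$. By \eqref{unhit}, it has two classes whose traces contain $x$, namely
\[
N[x]\cap N(y)\ni z
\qquad\text{and}\qquad
N[x]\setminus N(y)=N(z)\setminus N[y]\ni x.
\]
By \eqref{value}, this set is optimal. If $A$ splits either class for some $y\in T$, we are done. So we may assume that
\[
N(z)\setminus N[y]=K\quad\text{for every }y\in T,\qquad\text{where }K=N[x]\cap A.
\]

\emph{We claim that $N(z)=T\cup K$.} Otherwise, take $u\in N(z)\setminus(T\cup K)$. It is adjacent to every vertex of $T$. By the maximality of $z$, there is a vertex $u'\in N(z)\setminus T$ outside $N[u]$. Consider $X_0\cup X_W\cup\{u,u'\}$. The vertices $u,u',z$ have the traces $\{u\}$, $\{u'\}$ and $\{u,u'\}$. The trace of $y_1$ contains both $q$ and $u$. No vertex of $R$ has such a trace, because $u\notin T$. These four traces are additional to those counted in $R$. So this set has $g\ge\beta+b(W)+2$, contrary to \eqref{value}.

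It follows that $N[x]=K\cup\{z\}$. Suppose that $u\in K\setminus\{x\}$. Since $u$ is low, (d1) gives a vertex $z'$ of degree $\Delta$ with $N[u]\subseteq N[z']$. Then $z'\in N[x]\setminus A=\{z\}$. Thus $N[u]=K\cup\{z\}=N[x]$, although $H$ is twin-free. Hence $K=\{x\}$.

So $x$ is a leaf, and $T$ is a clique of size $\Delta-1\ge2$. Each vertex of $T$ has exactly one neighbour in $R$, and that neighbour lies in $W$. These neighbours are distinct because $H$ is twin-free. Since $H$ is connected, $R=W$ and $\beta=0$.

Take distinct $y,y'\in T$, and let $H'$ be the subgraph induced by $W\cup\{y,y'\}$. In $H'$, each of $y,y'$ has exactly two neighbours, and those two are nonadjacent. Hence $H'$ is connected and twin-free. It has $\Delta b(W)+3<n$ vertices, so (b) and \eqref{value} give
\[
b(H')\ge b(W)+1\ge b(H).
\]
Add $x$ to an optimal set of $H'$. The trace $\{x\}$ is new, so the resulting set is optimal in $H$. The trace of $z$ also contains $x$. It must equal the trace of $x$, since otherwise it would be a further new trace. Thus the set meets $A$, and $A$ splits its class $\{x,z\}$.

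This proves (d2). The induction is complete, and Theorem~\ref{main} follows. \qed

\end{document}
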